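\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf 0}}

\title{Positive steady states of evolution equations\\ via a fixed point map on a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Calsina and Farkas on positive steady states of evolution equations with non-monotone nonlinearities of dimension two. The steady state is obtained by applying Brouwer's theorem to one explicit map of a simplex, and the argument works in every finite dimension. A set-valued version of the map removes the irreducibility hypothesis. The original statement needs one correction: the spectral bound must be bounded above. This condition is equivalent to a continuity property asserted in the original proof, and we show by an example that the theorem is false without it. We verify the condition for structured population models.
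\end{abstract}

\section{Introduction and statement of the problem}

Many structured population models become linear once finitely many weighted population sizes, which together describe the environment, are held fixed. Suppose that the population grows in the empty environment and declines in every crowded one. One then expects some non-zero population to be in equilibrium with the environment that it creates.

Results of this kind have been proved by bifurcation methods, see e.g.\ Cushing \cite{Cu} and Walker \cite{W}, and by fixed point theorems in cones, see e.g.\ \cite{B,FH,W}. Calsina and Farkas \cite{CF} treated the question in the following abstract setting. Let $\X\ne\{0\}$ be a real Banach lattice, let $\A_\bv$, $\bv\in\R^n_+$, be linear operators in $\X$, and let $E:\X\to\R^n$. A positive steady state of $du/dt=\A_{E(u)}u$ is a solution of
\begin{equation}\label{ss}
\A_\bv\,u=0,\qquad E(u)=\bv,\qquad 0\ne u\in\X_+\cap D(\A_\bv).
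\end{equation}
We write $s(\A)\in[-\infty,\infty)$ for the spectral bound of a generator $\A$, and $|\bv|=|v_1|+\dots+|v_n|$. The hypotheses are as follows.
\begin{itemize}
\item[(H1)] Every $\A_\bv$ generates a positive, eventually compact, strongly continuous semigroup, and $\bv_k\to\bv$ implies $\A_{\bv_k}\to\A_\bv$ in the generalised sense of Kato.
\item[(H2)] $s(\A_\bz)>0$, and there is an $R>0$ such that $s(\A_\bv)<0$ whenever $|\bv|\ge R$.
\item[(H3)] $E$ is linear and maps $\X_+\setminus\{0\}$ into $\R^n_+\setminus\{\bz\}$.
\end{itemize}
The choice of norm in (H2) is immaterial. Being positive, $E$ is bounded.

The main theorem of \cite{CF}, Theorem 2.5 there, states that \eqref{ss} has a solution if (H1)--(H3) hold, $n=2$, and the semigroups are irreducible. Its proof uses a planar path crossing lemma to find a continuum on which the spectral bound vanishes, and then a fixed point lemma for set-valued maps on that continuum. The case $n>2$ is posed as an open problem in \cite[Section 5]{CF}. The later paper \cite{CF2} also works on the zero level set, under a monotonicity assumption. We know of no other proof of the theorem.

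One point must be made at the outset: \emph{read literally, the theorem is false}. Its proof begins by deducing from (H1) that $\bv\mapsto s(\A_\bv)$ is continuous. However, generalised convergence allows an eigenvalue to escape to $+\infty$, and then \eqref{ss} may have no solution. What is missing is the condition
\begin{itemize}
\item[(B)] \quad $\sup\{s(\A_\bv)\,:\,\bv\in\R^n_+\}<\infty$.
\end{itemize}
Under the hypotheses of the theorem, (B) turns out to be \emph{equivalent} to the asserted continuity. Hence by assuming (B) we keep every case in which the original argument is valid.

Our proof does not use the zero level set. We let the principal eigenvector choose the direction of a new environment, let the spectral bound correct its size, and apply Brouwer's theorem on the simplex
\[
\Delta=\{\bv\in\R^n_+\,:\,|\bv|\le R\}.
\]
The use of the normalised principal eigenvector to define a map of the parameter space comes from \cite{CF}. Correcting a size by a quantity that ought to vanish is also a known device, familiar from existence proofs for economic equilibria. In population dynamics, compare Bertoni's treatment \cite{B} of size-structured models by Schauder's theorem and the net reproduction function, and the calibration of a principal eigenvalue in \cite{D}.

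Section 2.1 contains the complete proof, for every $n$. In Section 2.2 we remove irreducibility, and in Section 2.3 we give the counterexample. In Section 3 we show how (B) is checked. No result of \cite{CF} is used.

\section{General results}

We first recall two textbook results. Spectral notions refer to the complexification of $\X$. For the first result see \cite[Corollary V.3.2]{EN} and \cite[C-III, Theorem 1.1, Proposition 3.5 and Theorem 3.7]{AGG}.

\begin{theorem}\label{PF}
Let $\A$ generate a positive, eventually compact semigroup on $\X$.
\begin{itemize}
\item[(a)] Every right half-plane contains only finitely many spectral values of $\A$, and they are poles of the resolvent.
\item[(b)] $(\mu-\A)^{-1}$ is positive for real $\mu>s(\A)$. If $s(\A)>-\infty$, then $s(\A)$ is an eigenvalue with an eigenvector in $\X_+$.
\item[(c)] If the semigroup is irreducible, then $s(\A)>-\infty$ and $\ker(s(\A)-\A)$ is one-dimensional.
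\end{itemize}
\end{theorem}

The eigenvector in (b) is the usual Krein--Rutman one: the leading Laurent coefficient of the resolvent at the pole $s(\A)$ is a non-zero positive operator with range in the eigenspace. The second result, \cite[Chapter IV, Theorem 2.25]{K}, may be taken here as the definition of generalised convergence.

\begin{theorem}\label{Kato}
Let $\A_k,\A$ be closed operators and let $\mu$ belong to the resolvent set of $\A$. Then $\A_k\to\A$ in the generalised sense if and only if $\mu$ belongs to the resolvent set of $\A_k$ for all large $k$ and $\|(\mu-\A_k)^{-1}-(\mu-\A)^{-1}\|\to0$.
\end{theorem}

\subsection{The semigroups are irreducible}

We need a single lemma. Its second part adapts a standard compactness argument for principal eigenvectors of compact operators, found for instance in \cite{AD}.

\begin{lemma}\label{lem}
Let $\A_k,\A$ generate positive, eventually compact semigroups, and let $\A_k\to\A$ in the generalised sense.
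\begin{itemize}
\item[(i)] $\liminf s(\A_k)\ge s(\A)$.
\item[(ii)] Let the sequence $s(\A_k)$ be bounded, and let $x_k\in\X_+$ be unit vectors with $\A_kx_k=s(\A_k)x_k$. Then along a subsequence $s(\A_k)\to s(\A)$ and $x_k\to x$, where $x\in\X_+$ is a unit vector with $\A x=s(\A)x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $s(\A)>-\infty$. Let $\phi\in\X_+$ be an eigenvector for $s(\A)$, and let $\mu<s(\A)$ be in the resolvent set of $\A$. Then
\[
(\mu-\A_k)^{-1}\phi\ \longrightarrow\ (\mu-\A)^{-1}\phi=\frac{\phi}{\mu-s(\A)}\notin\X_+ .
\]
Since $\X_+$ is closed, $(\mu-\A_k)^{-1}$ is not positive for large $k$, and so $s(\A_k)\ge\mu$ by Theorem \ref{PF}(b). By Theorem \ref{PF}(a), $\mu$ can be taken arbitrarily close to $s(\A)$.

(ii) Pass to a subsequence along which $\lambda_k:=s(\A_k)\to\lambda\in\R$. Fix $\mu>s(\A)$ and put $y_k=(\mu-\lambda_k)(\mu-\A)^{-1}x_k$. For large $k$ we have $x_k=(\mu-\lambda_k)(\mu-\A_k)^{-1}x_k$, so Theorem \ref{Kato} gives
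\[
y_k-x_k\to0,\qquad (\A-\lambda)y_k=(\mu-\lambda)y_k-(\mu-\lambda_k)x_k\to0 .
\]
Let $\T$ be the semigroup generated by $\A$, and choose $t$ such that $\T(t)$ is compact. Then
\[
e^{-\lambda t}\,\T(t)y_k-y_k=\int_0^te^{-\lambda\tau}\,\T(\tau)(\A-\lambda)y_k\,d\tau\to0 .
\]
As $(y_k)$ is bounded, a subsequence therefore converges to some $x$. This is also the limit of the corresponding $x_k$, so it is a unit vector in $\X_+$. Since $\A$ is closed, $\A x=\lambda x$. Thus $\lambda\le s(\A)$, and (i) gives equality.
\end{proof}

We can now prove the theorem of Calsina and Farkas, in its corrected form and in any dimension.

\begin{theorem}\label{main}
Let $n\ge1$, assume {\rm(H1)--(H3)}, and let the semigroups be irreducible. If {\rm(B)} holds, in particular if $\bv\mapsto s(\A_\bv)$ is continuous, then \eqref{ss} has a solution.
\end{theorem}

\begin{proof}
By Theorem \ref{PF}, $s(\bv):=s(\A_\bv)$ is finite and has exactly one unit eigenvector $\phi(\bv)\in\X_+$. If $\bv_k\to\bv$, then $s(\bv_k)$ is bounded, by (B) and Lemma \ref{lem}(i). By Lemma \ref{lem}(ii), every subsequence of $(s(\bv_k),\phi(\bv_k))$ has a further subsequence converging to $(s(\bv),\phi(\bv))$. Hence $s$ and $\phi$ are continuous.

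By (H3), the formula
\begin{equation}\label{map}
\Phi(\bv)=r(\bv)\,\frac{E(\phi(\bv))}{|E(\phi(\bv))|},\qquad
r(\bv)=\min\big\{R,\ \max\{0,\ |\bv|+s(\bv)\}\big\},
\end{equation}
now defines a continuous map of $\Delta$ into itself. Brouwer's theorem gives a fixed point $\bv$, and this satisfies $|\bv|=r(\bv)$. We apply (H2).
\begin{itemize}
\item If $s(\bv)>0$, then $|\bv|<R$, and so $r(\bv)>|\bv|$.
\item If $s(\bv)<0$, then $|\bv|>0$, and so $r(\bv)<|\bv|$.
\end{itemize}
Therefore $s(\bv)=0$, and in particular $\bv\ne\bz$. The non-zero positive vector
\[
u=\frac{|\bv|}{|E(\phi(\bv))|}\,\phi(\bv)
\]
satisfies $\A_\bv u=0$ and $E(u)=\Phi(\bv)=\bv$.
\end{proof}

\begin{remark}
The first paragraph of the proof shows that (B) implies continuity of $s$. Conversely, a continuous $s$ is bounded on $\Delta$, and $s$ is negative elsewhere by (H2). This is the equivalence claimed in Section 1.
\end{remark}

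\subsection{The semigroups may be reducible}

Without irreducibility, the spectral bound may equal $-\infty$ or have several independent positive eigenvectors. As in \cite[Section 2.2]{CF}, we turn to Kakutani's theorem \cite{Kak}: a set-valued map of a non-empty compact convex subset of $\R^n$ into itself has a fixed point if its graph is closed and its values are non-empty and convex.

\begin{theorem}\label{red}
Let $n\ge1$ and assume {\rm(H1)--(H3)} and {\rm(B)}. Then \eqref{ss} has a solution.
\end{theorem}

\begin{proof}
Write $s(\bv)=s(\A_\bv)$. When $s(\bv)\ge0$, let $N_\bv=\X_+\cap\ker(s(\bv)-\A_\bv)$. By Theorem \ref{PF}(b) and (H3), $E(N_\bv)$ is a non-zero convex cone in $\R^n_+$. Hence, for $\bv\in\Delta$,
\[
\Psi(\bv)=
\begin{cases}
\{\bz\}, & s(\bv)<0,\\
\{\bw\in E(N_\bv)\,:\,|\bw|\le R\}, & s(\bv)=0,\\
\{\bw\in E(N_\bv)\,:\,|\bw|=R\}, & s(\bv)>0,
\end{cases}
\]
is a non-empty convex subset of $\Delta$. To see that the graph is closed, let $\bv_k\to\bv$ and $\bw_k\to\bw$ with $\bw_k\in\Psi(\bv_k)$.

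If $\bw=\bz$, then for large $k$ we have $|\bw_k|<R$, and so $s(\bv_k)\le0$. Lemma \ref{lem}(i) gives $s(\bv)\le0$, whence $\bw\in\Psi(\bv)$.

If $\bw\ne\bz$, then for large $k$ we have $s(\bv_k)\ge0$ and $\bw_k=|\bw_k|\,E(x_k)/|E(x_k)|$ with unit vectors $x_k\in N_{\bv_k}$. By (B) and Lemma \ref{lem}(ii) we may assume that $s(\bv_k)\to s(\bv)\ge0$ and that $x_k$ tends to a unit vector $x\in N_\bv$. Then $\bw=|\bw|\,E(x)/|E(x)|\in E(N_\bv)$. Moreover, if $s(\bv)>0$ then $|\bw_k|=R$ for large $k$, so $|\bw|=R$. Again $\bw\in\Psi(\bv)$.

Thus there is a $\bv\in\Psi(\bv)$. If $s(\bv)<0$ then $\bv=\bz$, and if $s(\bv)>0$ then $|\bv|=R$. Both contradict (H2). Hence $s(\bv)=0$ and $\bz\ne\bv=E(u)$ for some $u\in N_\bv$, and this $u$ solves \eqref{ss}.
\end{proof}

\begin{remark}
If $s$ is monotone along positive rays, then (H2) forces it to be non-increasing along them, so $s\le s(\A_\bz)$ and (B) holds. Theorem \ref{red} therefore contains the second existence theorem of \cite{CF}, Theorem 2.9 there, with nothing added. The hypotheses made there on the multiplicity and the eigenspace of the spectral bound are not needed.
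\end{remark}

\subsection{Intermezzo -- Condition (B) cannot be omitted}

When a Robin boundary condition approaches the Dirichlet condition from one side, an eigenvalue escapes to infinity. This is classical, and to our knowledge it goes back to Rellich; see \cite[Chapter V, Section 4]{K}. We use it to build a counterexample.

\begin{proposition}\label{counter}
For every $n\ge1$ there are $\A_\bv$ and $E$ on $\X=L^2(0,1)$ which satisfy {\rm(H1)--(H3)}, with irreducible semigroups, but for which \eqref{ss} has no solution.
\end{proposition}

\begin{proof}
For $\theta>-1$ define
\[
\B_\theta f=f'',\qquad D(\B_\theta)=\{f\in H^2(0,1)\,:\,f(0)=\theta f'(0),\ f(1)=0\}.
\]
The self-adjoint operator $-\B_\theta$ is associated with the closed, semibounded quadratic form
\[
q_\theta(f)=\int_0^1|f'|^2\,dx+\theta^{-1}|f(0)|^2,\qquad V_\theta=\{f\in H^1(0,1)\,:\,f(1)=0\}.
\]
For $\theta=0$ the boundary term is omitted and $V_0=H^1_0(0,1)$. Since $V_\theta$ embeds compactly in $\X$, the semigroup generated by $\B_\theta$ is compact for $t>0$. We use the standard form criteria \cite[Chapter 2]{O} for the remaining properties. The semigroup is positive, because $|f|\in V_\theta$ and $q_\theta(|f|)=q_\theta(f)$ for real $f\in V_\theta$. It is irreducible, because the functions in $V_\theta$ are continuous, so that $V_\theta$ is invariant under multiplication by the indicator of a set only if that set has measure $0$ or $1$.

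Let $G=(-\B_0)^{-1}$ and $h(x)=1-x$. The solutions of $-f''=g$, $f(1)=0$, are $f=Gg+ch$ with $c$ constant, and integration by parts gives $(Gg)'(0)=\langle g,h\rangle$. The boundary condition at $0$ thus reads $c=\theta(\langle g,h\rangle-c)$. Hence $\B_\theta$ is invertible, with
\begin{equation}\label{inv}
(-\B_\theta)^{-1}g=Gg+\frac{\theta}{1+\theta}\,\langle g,h\rangle\,h .
\end{equation}
This operator is norm continuous in $\theta>-1$. By Theorem \ref{Kato}, $\B_\theta$ is continuous in $\theta$ in the generalised sense.

For $\theta\ge0$ we have $q_\theta(f)\ge\|f'\|^2\ge\|f\|^2$, and so $s(\B_\theta)\le-1$. For $-1<\theta<0$ there is a $\kappa>0$ with $\kappa^{-1}\tanh\kappa=-\theta$. Then $\sinh(\kappa(1-x))$ is an eigenfunction of $\B_\theta$ with eigenvalue $\kappa^2$, and so $s(\B_\theta)\ge\kappa^2>0$.

Now put
\[
\A_\bv=\B_{|\bv|-1/2},\qquad E(u)=\Big(\int_0^1u\,dx\Big)(1,\dots,1).
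\]
Then (H1)--(H3) hold with $R=1/2$. Every $\A_\bv$ is injective, so \eqref{ss} has no solution.
\end{proof}

Here $\kappa\to\infty$ as $\theta\uparrow0$, so the spectral bound changes sign by a jump from $+\infty$. The perturbation theorem invoked in \cite{CF} for continuity, namely \cite[Chapter IV, Theorem 3.16]{K}, controls only the spectrum inside a bounded contour and does not exclude this.

\section{Applications}

In concrete problems (B) is usually immediate. It holds, for example, if the semigroups satisfy $\|\T_\bv(t)\|\le M_\bv e^{\omega t}$ for $\bv\in\Delta$, with $\omega$ independent of $\bv$. We describe two further situations, assuming (H1) and (H2) in both.

\subsection{Structured population models}

On $L^1(0,m)$ consider
\[
\A_\bv p=-(\gamma(\cdot,\bv)p)'-\mu(\cdot,\bv)p,\qquad
\gamma(0,\bv)p(0)=\int_0^m\beta(x,\bv)p(x)\,dx,
\]
with non-negative rates and with $\beta\le\bar\beta$ on $[0,m]\times\Delta$. Let $\bv\in\Delta$ with $s(\A_\bv)>-\infty$, and let $p\ge0$ be an eigenvector for $s(\A_\bv)$. Integrating the eigenvalue equation gives
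\[
s(\A_\bv)\int_0^mp\,dx=\int_0^m(\beta-\mu)p\,dx-\gamma(m,\bv)p(m)\le\bar\beta\int_0^mp\,dx .
\]
Hence (B) holds. This covers the juvenile-adult and early human models of \cite[Section 4]{CF}. For bounded fertility the same integration applies to the selection-mutation model there, since its mutation kernel is a probability density. So the correction does not affect these applications.

\subsection{Spaces of continuous functions}

If $\X=C(K)$ with $K$ compact, in particular if $\X=\R^d$, then (B) is automatic. Indeed, fix $\bv\in\Delta$. Since $\mu(\mu-\A_\bv)^{-1}{\bf 1}\to{\bf 1}$ uniformly as $\mu\to\infty$, there are $\mu>s(\A_\bv)$ and $c>0$ with $(\mu-\A_\bv)^{-1}{\bf 1}\ge2c{\bf 1}$. By Theorem \ref{Kato}, $y=(\mu-\A_\bw)^{-1}{\bf 1}$ exists and satisfies $y\ge c{\bf 1}$ for all $\bw$ near $\bv$. From $(\A_\bw-\mu)y\le0$ we get $\T_\bw(t)y\le e^{\mu t}y$, and therefore $\|\T_\bw(t)\|\le c^{-1}\|y\|e^{\mu t}$. Thus $s(\A_\bw)\le\mu$ near $\bv$, and compactness of $\Delta$ gives (B). On these spaces Theorem 2.5 of \cite{CF} is true exactly as printed, and for every $n$.

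\section{Discussion}

The whole proof of Theorem \ref{main} consists of Lemma \ref{lem} and the map \eqref{map}. It uses the same Perron--Frobenius theory as the original proof. Brouwer's theorem replaces both the construction of a continuum in the zero level set and the set-valued fixed point lemma, and Lemma \ref{lem} replaces the perturbation theory of spectral projections.

The restriction to $n=2$ in \cite{CF} came from solving $s(\A_\bv)=0$ first and then imposing the feedback condition on a solution set that may be very irregular. When the two conditions are imposed together, the domain is convex and the dimension plays no role. This settles the problem of higher dimensions raised there. Under (H1)--(H3) alone, the outcome is an alternative: there is a positive steady state, or the spectral bound is unbounded above. Proposition \ref{counter} shows that the second possibility cannot be discarded.

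\begin{thebibliography}{99}

\bibitem{AD} W. Arendt and D. Daners, \emph{Semilinear elliptic equations on rough domains}, arXiv:2202.03780.

\bibitem{AGG} W. Arendt et al., \emph{One-parameter Semigroups of Positive Operators} (R. Nagel, ed.), Lecture Notes in Math. 1184, Springer, Berlin, 1986.

\bibitem{B} S. Bertoni, \emph{Existence of positive equilibria for quasilinear models of structured population}, arXiv:1509.02155.

\bibitem{CF} \`A. Calsina and J. Z. Farkas, \emph{Positive steady states of evolution equations with finite dimensional nonlinearities}, SIAM J. Math. Anal., 46 (2014), pp.~1406--1426. Theorem numbers refer to arXiv:1402.6266.

\bibitem{CF2} \`A. Calsina and J. Z. Farkas, \emph{Boundary perturbations and steady states of structured populations}, arXiv:1902.10457.

\bibitem{Cu} J. M. Cushing, \emph{Equilibria in structured populations}, J. Math. Biol., 23 (1985), pp.~15--39.

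\bibitem{D} M. Deangeli Bravo, \emph{Existence of a non-zero steady-state solution to a population density equation subject to horizontal transfer}, arXiv:2611.12523.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{FH} J. Z. Farkas and P. Hinow, \emph{Steady states in hierarchical structured populations with distributed states at birth}, arXiv:1004.3968.

\bibitem{Kak} S. Kakutani, \emph{A generalization of Brouwer's fixed point theorem}, Duke Math. J., 8 (1941), pp.~457--459.

\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{O} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, Princeton, 2005.

\bibitem{W} Ch. Walker, \emph{Global bifurcation of positive equilibria in nonlinear population models}, arXiv:0907.1235.

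\end{thebibliography}

\end{document}
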